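\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\mr}{{\mathbb R}}
\newcommand{\mz}{{\mathbb Z}}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm_nonumber}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Cwikel-Lieb-Rozenblum and critical Lieb-Thirring inequalities for non-selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the Cwikel-Lieb-Rozenblum inequality, and Lieb-Thirring inequalities for every exponent allowed in the selfadjoint theory, for Schr\"odinger operators whose numerical range does not have the origin as an interior point. This covers all dissipative and all accretive operators. For dissipative potentials we obtain a phase-space form whose best constant is exactly the selfadjoint one. We also show that, for potentials with values in a convex cone, the Cwikel-Lieb-Rozenblum inequality holds if and only if the negative half-axis is not interior to the cone. For Jacobi operators we reach the trace class endpoint of the Hundertmark-Simon inequality. The method compares the arguments of the eigenvalues, rather than their real parts, with selfadjoint data.
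\end{abstract}

\section{Introduction and Results}

We study the discrete eigenvalues of Schr\"odinger operators
$$H=-\Delta+V \quad\text{in } L^2(\mr^d)$$
with complex potentials, and of their discrete counterparts, the complex Jacobi operators. We take $V\in L^p(\mr^d)$, where $p=\gamma+\frac d2$ and
\begin{equation}\label{range}
\gamma\geq \tfrac12 \ \text{ if } d=1,\qquad \gamma>0 \ \text{ if } d=2,\qquad \gamma\geq 0 \ \text{ if } d\geq 3.
\end{equation}
Then $H$ is defined by its quadratic form as an m-sectorial operator. Its spectrum consists of $[0,\infty)$ and a set $\sigma_d(H)\subset\mc\setminus[0,\infty)$ of isolated eigenvalues of finite algebraic multiplicity, see \cite{Frank18}.

For real $V$, (\ref{range}) is exactly the range in which
\begin{equation}\label{LT}
\sum_{\lambda\in\sigma_d(H)}|\lambda|^\gamma\leq L_{\gamma,d}\int_{\mr^d}V_-^{\,p}\,dx
\end{equation}
holds, see \cite{FLW}. These are the Lieb-Thirring inequalities. The case $\gamma=0$, which bounds the number of eigenvalues, is the Cwikel-Lieb-Rozenblum (CLR) inequality.

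Our hypothesis on the complex potential concerns the numerical range $\Num(H)$:
\begin{equation}\tag{N}\label{N}
0 \text{ is not an interior point of } \Num(H).
\end{equation}
It holds whenever $\Im V$ does not change sign (the dissipative case), whatever $\Re V$ is. It also holds whenever $-\Delta+\Re V\geq0$ (the accretive case), whatever $\Im V$ is. In particular it holds for all real and for all purely imaginary potentials.

\begin{thm}\label{thm1}
Let $V\in L^p(\mr^d)$, where $p=\gamma+\frac d2$ and $\gamma$ satisfies (\ref{range}), and assume (\ref{N}). Then for $\theta\in(0,\pi]$
\begin{equation}\label{sector}
\sum_{\lambda\in\sigma_d(H),\;|\arg\lambda|\geq\theta}|\lambda|^\gamma\leq C(\gamma,d)\,\kappa_p(\theta)\int_{\mr^d}|V|^p\,dx,
\end{equation}
where $\kappa_p(\theta)=\theta^{-p}$ for $p>1$ and $\kappa_1(\theta)=\theta^{-1}\log(4\pi/\theta)$. Moreover, for every non-decreasing $w:(0,1]\to[0,\infty)$,
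\begin{equation}\label{all}
\sum_{\lambda\in\sigma_d(H)}\frac{\dist(\lambda,[0,\infty))^p}{|\lambda|^{\frac d2}}\,w\Big(\frac{\dist(\lambda,[0,\infty))}{|\lambda|}\Big)\leq C(\gamma,d)\,[w]\int_{\mr^d}|V|^p\,dx,
\end{equation}
where $[w]=w(1)+\int_0^1w(s)\frac{ds}{s}$.
\end{thm}

\begin{rem}
Sums over eigenvalues always respect algebraic multiplicities, and $|\arg\lambda|\in[0,\pi]$ is the angle between $\lambda$ and the positive half-axis. The letter $C$ denotes constants that depend only on the parameters displayed and need not be the same at each occurrence.
\end{rem}

For $d\geq3$ and $\gamma=0$, Theorem \ref{thm1} is a CLR inequality for non-selfadjoint operators:
\begin{equation}\label{CLR}
\#\{\lambda\in\sigma_d(H):|\arg\lambda|\geq\theta\}\leq C(d)\,\theta^{-\frac d2}\int_{\mr^d}|V|^{\frac d2}\,dx.
\end{equation}
The closest earlier result is due to Frank, Laptev, Lieb and Seiringer. It needs no condition like (\ref{N}), but it stops at $\gamma=1$.

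\begin{thm_nonumber}[\cite{FLLS}]
Let $\gamma\geq1$ and $p=\gamma+\frac d2$. Then for all $V\in L^p(\mr^d)$ and $\theta\in(0,\pi]$
$$\sum_{\lambda\in\sigma_d(H),\;|\arg\lambda|\geq\theta}|\lambda|^\gamma\leq C(\gamma,d)\,\theta^{-p}\int_{\mr^d}|V|^p\,dx.$$
\end{thm_nonumber}

The range $\gamma<1$ was left open in \cite{FLLS}. The proof there compares the real parts of the eigenvalues of $e^{i\alpha}H$ with the eigenvalues of $\Re(e^{i\alpha}H)$, and this needs the convexity of $x\mapsto x_-^\gamma$. A natural abstract counting estimate aimed at smaller $\gamma$ was recently examined by B\"ogli and Petpradittha, who found a counterexample \cite{BP26}. The method of perturbation determinants \cite{BGK,HK,DHK,FS,Frank18} does apply below $\gamma=1$, but its bounds lose a power at the threshold or are not linear in $\int|V|^p$. As for the number of eigenvalues, there are none if $\|V\|_{L^{d/2}}$ is small and $d\geq3$ \cite{Frank11}. For large potentials, bounds have been obtained under hypotheses such as exponential decay \cite{FLS} or dilation analyticity \cite{Someyama}.

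For $\gamma\geq1$, inequality (\ref{all}) was proved for $w(s)=s^\tau$ in \cite{DHK} and for general weights by B\"ogli \cite{B23}. The potentials $V=ih\chi_{\{|x|<1\}}$, $h\to\infty$, show in the whole range (\ref{range}) that the condition $[w]<\infty$ cannot be dropped and that the power $\theta^{-p}$ cannot be improved, see \cite{B23,BP25}. These potentials satisfy (\ref{N}), so Theorem \ref{thm1} supplies the matching upper bounds for $\gamma<1$ (up to the logarithm in $\kappa_1$).

It is natural to ask whether (\ref{N}) is only a limitation of our proof. The next theorem shows that it is not, and identifies all convex cones of potentials for which a CLR inequality holds.

\begin{thm}\label{thm2}
Let $d\geq3$, $\theta\in(0,\pi)$, and let $\mathcal C\subset\mc$ be a closed convex cone with vertex $0$.

\noindent (i) If $-1$ is not an interior point of $\mathcal C$, then (\ref{CLR}) holds for every $V\in L^{\frac d2}(\mr^d)$ with values in $\mathcal C$.

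\noindent (ii) If $-1$ is an interior point of $\mathcal C$, then for every $n$ there is a bounded, compactly supported $V$ with values in $\mathcal C$ and $\int|V|^{\frac d2}\,dx\leq C(d)$, such that $H$ has at least $n$ eigenvalues with $|\arg\lambda|\geq\theta$.
\end{thm}

Thus, for unrestricted complex potentials, no function of $\|V\|_{L^{d/2}}$ bounds the left-hand side of (\ref{CLR}). We do not decide here what happens for unrestricted potentials when $0<\gamma<1$.

Nothing is lost in the passage from real to dissipative potentials, provided the eigenvalues are weighted suitably. For $\theta\in(0,\pi)$ and $\gamma>0$ let
\begin{equation}\label{Phi}
\Phi_{0,\theta}(z)=(|\arg z|-\theta)_+,\qquad \Phi_{\gamma,\theta}(z)=\gamma\int_0^\infty t^{\gamma-1}\,\Phi_{0,\theta}(z+t)\,dt,
\end{equation}
with $\Phi_{0,\theta}(0)=0$. The function $\Phi_{\gamma,\theta}$ is homogeneous of degree $\gamma$, is positive exactly where $|\arg z|>\theta$, and equals $(\pi-\theta)z_-^\gamma$ on the real axis. (We read $z_-^0$ as the indicator of $z<0$.) Let $R_{\gamma,d}$ be the best constant in the phase-space form of (\ref{LT}),
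\begin{equation}\label{LTphase}
\tr(-\Delta+W)_-^\gamma\leq R_{\gamma,d}\iint_{\mr^d\times\mr^d}(|\xi|^2+W(x))_-^\gamma\,\frac{d\xi\,dx}{(2\pi)^d},\qquad W \text{ real}.
\end{equation}

\begin{thm}\label{thm3}
Let $V\in L^{\gamma+\frac d2}(\mr^d)$, with $\gamma$ as in (\ref{range}). Suppose that $\Re(e^{-i\beta}V)\geq0$ for some $\beta\in[-\frac\pi2,\frac\pi2]$. Then for $\theta\in(0,\pi)$
\begin{equation}\label{sharp}
\sum_{\lambda\in\sigma_d(H)}\Phi_{\gamma,\theta}(\lambda)\leq R_{\gamma,d}\iint_{\mr^d\times\mr^d}\Phi_{\gamma,\theta}(|\xi|^2+V(x))\,\frac{d\xi\,dx}{(2\pi)^d}.
\end{equation}
For dissipative potentials ($\beta=\pm\frac\pi2$) the constant is best possible for every $\theta$.
\end{thm}

For example, (\ref{sharp}) holds with constant $1$ if $\gamma\geq\frac32$ \cite{LW}, and with constant $2$ in the critical case $d=1$, $\gamma=\frac12$ \cite{HLT}.

We turn to Jacobi operators on $l^2(\mz)$,
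$$(Ju)(k)=a_{k-1}u(k-1)+b_ku(k)+c_ku(k+1),$$
with complex coefficients. We write $J_0$ for the operator with $a_k=c_k=1$ and $b_k=0$, and we measure $J-J_0$ by the sequence
$$v_k=\max\big(|a_{k-1}-1|,|a_k-1|,|b_k|,|c_{k-1}-1|,|c_k-1|\big).$$
If $v\in l^p(\mz)$, the spectrum of $J$ outside $[-2,2]$ is a discrete set $\sigma_d(J)$ of eigenvalues. The selfadjoint benchmark is the following result of Hundertmark and Simon.

\begin{thm_nonumber}[\cite{HS}, Theorem 2]
If $J$ has real coefficients with $a_k=c_k$, and $v\in l^p(\mz)$ with $p\geq1$, then
\begin{equation}\label{HS}
\sum_{\lambda\in\sigma_d(J)}\dist(\lambda,[-2,2])^{p-\frac12}\leq C(p)\|v\|_{l^p}^p.
\end{equation}
\end{thm_nonumber}

\begin{thm}\label{thm4}
Let $v\in l^p(\mz)$, where $p\geq1$. Suppose that neither $2$ nor $-2$ is an interior point of $\Num(J)$, as is the case if $\Im J\geq0$ or $\Im J\leq 0$. Then for $\theta\in(0,\pi]$ and both choices of sign,
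\begin{equation}\label{Jsector}
\sum_{\lambda\in\sigma_d(J),\;|\arg(2\mp\lambda)|\geq\theta}|2\mp\lambda|^{p-\frac12}\leq C(p)\,\kappa_p(\theta)\,\|v\|_{l^p}^p,
\end{equation}
and for every $\tau>0$
\begin{equation}\label{Jall}
\sum_{\lambda\in\sigma_d(J)}\frac{\dist(\lambda,[-2,2])^{p+\tau}}{|\lambda^2-4|^{\frac12+\tau}}\leq C(p,\tau)\|v\|_{l^p}^p.
\end{equation}
\end{thm}

For $p\geq\frac32$ and arbitrary $J$, (\ref{Jsector}) is due to Golinskii and Kupin \cite{GK}, and (\ref{Jall}) to Hansmann and Katriel \cite{HK}. For $p=1$, the estimate of \cite{HK} has the exponent $\frac12+\frac\tau4$ in the denominator, and so falls short of (\ref{HS}) for real eigenvalues near $\pm2$. Theorem \ref{thm4} has no such loss: (\ref{Jsector}) contains the critical case $p=1$ of (\ref{HS}). By the examples of B\"ogli and \v Stampach \cite{BS}, one cannot take $\tau=0$, even for dissipative $J$.

All our upper bounds come from one abstract inequality, Theorem \ref{abstract} below. It rests on a fact from matrix analysis: if the numerical range of a matrix lies in a half-plane bounded by a line through $0$, then the arguments of its eigenvalues are majorised by its canonical angles, or phases, see \cite{HoSt,FJ,WCKQ}. The phases can be counted by the negative eigenvalues of selfadjoint matrices. Convexity is thus needed only in the angular variable, and the dependence on $|\lambda|$ is left free. This is why $\gamma=0$ can be reached. Positive $\gamma$ then follow by integrating over shifts, as in the argument of Aizenman and Lieb \cite{AL}.

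The paper is arranged as follows. Section \ref{prelim} introduces half-planes and counting functions, and Section \ref{args} contains the abstract inequality. Theorems \ref{thm1}, \ref{thm3} and \ref{thm4} are derived from it in Section \ref{proofs}. Section \ref{final} proves Theorem \ref{thm2}.

\section{Preliminaries}\label{prelim}

For $|\beta|\leq\frac\pi2$ we set
$$\Pi_\beta=\{z\in\mc:\Re(e^{-i\beta}z)\geq0\}.$$
These are precisely the closed half-planes that have $0$ on their boundary and contain $[0,\infty)$. Each of them is closed under addition. When working in $\Pi_\beta$ we choose $\arg z\in[\beta-\frac\pi2,\beta+\frac\pi2]$, which is consistent with our earlier use of $|\arg z|$. Since $\Re z-\cot\alpha\,\Im z=|z|\sin(\alpha-\arg z)/\sin\alpha$, we have for $z\in\Pi_\beta$ and $\alpha\in(0,\frac\pi2+\beta)$
\begin{equation}\label{halfplane}
\Re z-\cot\alpha\,\Im z<0\quad\Longleftrightarrow\quad z\neq0\ \text{ and }\ \arg z>\alpha.
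\end{equation}

Let $A$ be a linear operator in a Hilbert space. Its numerical range
$$\Num(A)=\{\langle Au,u\rangle:u\in\Dom(A),\ \|u\|=1\}$$
is convex and contains all eigenvalues. By $\sigma_f(A)$ we denote the eigenvalues of $A$ whose root subspace is finite-dimensional, each repeated according to this dimension.

For $x\in\mr$ and $t\geq0$, let $N(x,t)$ be the supremum of the dimensions of the finite-dimensional subspaces $M\subset\Dom(A)$ such that
$$\Re\langle Au,u\rangle-x\Im\langle Au,u\rangle<-t\|u\|^2\qquad\text{for all } u\in M\setminus\{0\}.$$
This function is lower semicontinuous, hence measurable. We put
$$E_0(x)=N(x,0),\qquad E_\gamma(x)=\gamma\int_0^\infty t^{\gamma-1}N(x,t)\,dt\quad(\gamma>0).$$
Two properties of these quantities will be used.

\smallskip
\noindent 1. Let $S$ be selfadjoint and bounded below, with discrete negative spectrum and with form domain containing $\Dom(A)$. If $\Re\langle Au,u\rangle-x\Im\langle Au,u\rangle$ is bounded below by the quadratic form of $S$, then by the variational principle $N(x,t)$ is at most the number of eigenvalues of $S$ below $-t$. Hence
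\begin{equation}\label{minmax}
E_\gamma(x)\leq\tr S_-^\gamma.
\end{equation}

\noindent 2. If $\Num(A)\subset\Pi_\beta$, then $E_\gamma(\cot\alpha)$ is non-increasing in $\alpha\in(0,\frac\pi2+\beta)$, and $E_\gamma(-\cot\alpha)$ is non-increasing in $\alpha\in(0,\frac\pi2-\beta)$. This follows by applying (\ref{halfplane}) to $\langle(A+t)u,u\rangle\in\Pi_\beta$ and to its complex conjugate, which lies in $\Pi_{-\beta}$.

\section{Arguments of eigenvalues}\label{args}

The following lemma is essentially known, see \cite{FJ,WCKQ}. We include the short proof, since we need the case where the numerical range touches the boundary of the half-plane.

\begin{lemma}\label{lem:matrix}
Let $T$ be an invertible $n\times n$ matrix with $\Num(T)\subset\Pi_\beta$ and eigenvalues $\lambda_1,\dots,\lambda_n$. Let $n(\alpha)$ be the number of positive eigenvalues of $\Im(e^{-i\alpha}T)$. Then for $|\theta-\beta|\leq\frac\pi2$
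\begin{equation}\label{eq:matrix}
\sum_{j=1}^n(\arg\lambda_j-\theta)\leq\int_\theta^{\frac\pi2+\beta}n(\alpha)\,d\alpha.
\end{equation}
\end{lemma}

\begin{proof}
After a rotation we may assume that $\beta=\frac\pi2$. Then $T=X+iY$ with $X$ Hermitian and $Y\geq0$.

Suppose first that $Y>0$. Write the eigenvalues of $Z=Y^{-\frac12}XY^{-\frac12}$ as $\cot\varphi_k$, with $\varphi_k\in(0,\pi)$. From
$$\Im(e^{-i\alpha}T)=Y^{\frac12}(\cos\alpha-\sin\alpha\,Z)Y^{\frac12}$$
we see that $n(\alpha)=\#\{k:\varphi_k>\alpha\}$ for $\alpha\in(0,\pi)$. For $s\in[0,1]$ the eigenvalues of $T_s=sX+iY$ lie in the open upper half-plane, and
$$\det T_s=\det Y\,\prod_{k=1}^n(s\cot\varphi_k+i).$$
So the sum of the arguments of the eigenvalues of $T_s$ and the sum $\sum_k\arg(s\cot\varphi_k+i)$ are continuous functions of $s$ which agree modulo $2\pi$. Both equal $\frac{n\pi}2$ at $s=0$, so they also coincide at $s=1$. Therefore
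$$\sum_j(\arg\lambda_j-\theta)=\sum_k(\varphi_k-\theta)\leq\sum_k(\varphi_k-\theta)_+=\int_\theta^\pi n(\alpha)\,d\alpha.$$

In general we apply this to $T+i\eps$ and let $\eps\downarrow0$. The left-hand sides converge, because $\lambda_j\neq0$. The polynomial $\zeta\mapsto\det(T-\zeta T^*)$ does not vanish at $0$, so $\Im(e^{-i\alpha}T)$ is invertible for all but finitely many $\alpha\in(0,\pi)$. For these $\alpha$ the number of positive eigenvalues is stable under small perturbations. The right-hand sides thus converge by dominated convergence.
\end{proof}

\begin{thm}\label{abstract}
Let $A$ be a linear operator with $\Num(A)\subset\Pi_\beta$. Then for $\gamma\geq0$ and $\theta\in(0,\pi)$
\begin{equation}\label{eq:abstract}
\sum_{\lambda\in\sigma_f(A)}\Phi_{\gamma,\theta}(\lambda)\leq\int_\theta^{\frac\pi2+\beta}E_\gamma(\cot\alpha)\,d\alpha+\int_\theta^{\frac\pi2-\beta}E_\gamma(-\cot\alpha)\,d\alpha,
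\end{equation}
where an integral is omitted if its upper limit does not exceed $\theta$.
\end{thm}

\begin{proof}
We begin with $\gamma=0$. Take finitely many non-zero eigenvalues in $\sigma_f(A)$ with $\arg\lambda>\theta$; if there are any, then $\theta<\frac\pi2+\beta$. Let $M$ be the sum of their root subspaces and let $T$ be the restriction of $A$ to $M$. Then $T$ is invertible, and $\langle Tu,u\rangle=\langle Au,u\rangle$ for $u\in M$. Since
$$\Im(e^{-i\alpha}z)=-\sin\alpha\,(\Re z-\cot\alpha\,\Im z),$$
the function $n(\alpha)$ associated with $T$ satisfies $n(\alpha)\leq N(\cot\alpha,0)$ for $\alpha\in(0,\pi)$. Applying Lemma \ref{lem:matrix} and taking the supremum over all finite selections, we obtain
$$\sum_{\lambda\in\sigma_f(A)\setminus\{0\}}(\arg\lambda-\theta)_+\leq\int_\theta^{\frac\pi2+\beta}N(\cot\alpha,0)\,d\alpha.$$
For the eigenvalues with $\arg\lambda<-\theta$ we form $M$ and $T$ in the same way, and apply the lemma to the adjoint of $T$ in $M$. Its eigenvalues and its quadratic form are the complex conjugates of those of $T$. This yields the second integral in (\ref{eq:abstract}), and the case $\gamma=0$ follows by addition.

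For $t\geq0$ we also have $\Num(A+t)\subset\Pi_\beta$. What we have just proved, applied to $A+t$, reads
$$\sum_{\lambda\in\sigma_f(A)}\Phi_{0,\theta}(\lambda+t)\leq\int_\theta^{\frac\pi2+\beta}N(\cot\alpha,t)\,d\alpha+\int_\theta^{\frac\pi2-\beta}N(-\cot\alpha,t)\,d\alpha.$$
Integration against $\gamma t^{\gamma-1}dt$ gives (\ref{eq:abstract}) for $\gamma>0$.
\end{proof}

The next corollary is the form in which Theorem \ref{abstract} enters the proofs of Theorems \ref{thm1} and \ref{thm4}.

\begin{cor}\label{cor}
Let $\Num(A)\subset\Pi_\beta$, $\gamma\geq0$ and $p\geq1$, and suppose that
\begin{equation}\label{hyp}
E_\gamma(x)\leq K(1+x^2)^{\frac p2},\qquad x\in\mr.
\end{equation}
Then for $\theta\in(0,\pi]$
\begin{equation}\label{cor1}
\sum_{\lambda\in\sigma_f(A)\setminus\{0\},\;|\arg\lambda|\geq\theta}|\lambda|^\gamma\leq C(p)K\kappa_p(\theta).
\end{equation}
Moreover, with $s(\lambda)=\dist(\lambda,[0,\infty))/|\lambda|$ and $w$ as in Theorem \ref{thm1},
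\begin{equation}\label{cor2}
\sum_{\lambda\in\sigma_f(A)\setminus[0,\infty)}|\lambda|^\gamma s(\lambda)^p\,w(s(\lambda))\leq C(p)K[w].
\end{equation}
\end{cor}

\begin{proof}
Let $\alpha\in(0,\frac\pi2\pm\beta)$ and $\alpha'=\min(\alpha,\frac\pi2)$, so that $\sin\alpha'\geq\frac\alpha\pi$. By the monotonicity noted in Section \ref{prelim} and by (\ref{hyp}),
$$E_\gamma(\pm\cot\alpha)\leq E_\gamma(\pm\cot\alpha')\leq K(\sin\alpha')^{-p}\leq\pi^pK\alpha^{-p}.$$
For $0\leq t<|\lambda|$ we have $|\arg(\lambda+t)|\geq\frac12|\arg\lambda|$. Hence, if $|\arg\lambda|\geq\theta$,
$$\Phi_{\gamma,\theta/4}(\lambda)\geq|\lambda|^\gamma\big(\tfrac12|\arg\lambda|-\tfrac\theta4\big)\geq\tfrac14|\lambda|^\gamma|\arg\lambda|.$$
Theorem \ref{abstract}, with $\frac\theta4$ in place of $\theta$, now shows that
\begin{equation}\label{star}
\sum_{|\arg\lambda|\geq\theta}|\lambda|^\gamma|\arg\lambda|\leq8\pi^pK\int_{\theta/4}^\pi\alpha^{-p}\,d\alpha,
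\end{equation}
and (\ref{cor1}) follows.

Next we claim that for $\delta\in(0,1]$
\begin{equation}\label{log}
\sum_{s(\lambda)\geq\delta}|\lambda|^\gamma s(\lambda)^p\leq C(p)K\Big(1+\log\frac1\delta\Big).
\end{equation}
Note that $s(\lambda)\leq\min(1,|\arg\lambda|)$. So for $p=1$ the claim follows from (\ref{star}) with $\theta=\delta$. For $p>1$, (\ref{cor1}) shows that the eigenvalues with $2^{-k-1}<s(\lambda)\leq2^{-k}$ contribute at most $C(p)K$ for each $k\geq0$, and at most $1+\log_2\frac1\delta$ values of $k$ are involved.

To prove (\ref{cor2}) we may assume that $[w]<\infty$, so that $w(0+)=0$. We may also assume that $w$ is right-continuous, since passing to the right-continuous version increases $w$ and preserves $[w]$. Then $w(s)=\int_{(0,s]}dw$. We integrate (\ref{log}) against $dw(\delta)$ and use that $\int_{(0,1]}(1+\log\frac1\delta)\,dw(\delta)=[w]$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm3} and \ref{thm4}}\label{proofs}

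\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\Num(H)$ is convex, (\ref{N}) implies that it lies in a closed half-plane with $0$ on its boundary. This half-plane contains the spectrum of $H$, and so contains $[0,\infty)$. Thus $\Num(H)\subset\Pi_\beta$ for some $\beta$.

For $x\in\mr$ put $V_x=\Re V-x\Im V$. For $u\in\Dom(H)\subset H^1(\mr^d)$,
$$\Re\langle Hu,u\rangle-x\Im\langle Hu,u\rangle=\int_{\mr^d}\big(|\nabla u|^2+V_x|u|^2\big).$$
So (\ref{minmax}), with $A=H$, gives
\begin{equation}\label{EH}
E_\gamma(x)\leq\tr(-\Delta+V_x)_-^\gamma.
\end{equation}
As $|V_x|\leq(1+x^2)^{\frac12}|V|$, inequality (\ref{LT}) shows that (\ref{hyp}) holds with $K=L_{\gamma,d}\int|V|^p$. Now (\ref{sector}) and (\ref{all}) are (\ref{cor1}) and (\ref{cor2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By assumption $V$ takes values in $\Pi_\beta$. So $\Num(H)\subset\Pi_\beta$, and the symbol $z=|\xi|^2+V(x)$ takes values in $\Pi_\beta$ as well. From (\ref{EH}) and (\ref{LTphase}) we obtain
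\begin{equation}\label{Ephase}
E_\gamma(\pm\cot\alpha)\leq R_{\gamma,d}\iint(\Re z\mp\cot\alpha\,\Im z)_-^\gamma\,\frac{d\xi\,dx}{(2\pi)^d}.
\end{equation}
For every $z\in\Pi_\beta$ we have the identity
$$\int_\theta^{\frac\pi2+\beta}(\Re z-\cot\alpha\,\Im z)_-^\gamma\,d\alpha+\int_\theta^{\frac\pi2-\beta}(\Re z+\cot\alpha\,\Im z)_-^\gamma\,d\alpha=\Phi_{\gamma,\theta}(z),$$
with the same convention on empty intervals as in (\ref{eq:abstract}). For $\gamma=0$ this follows from (\ref{halfplane}), applied to $z$ and $\bar z$. For $\gamma>0$ one replaces $z$ by $z+t$ in the case $\gamma=0$ and integrates against $\gamma t^{\gamma-1}dt$.

Inserting (\ref{Ephase}) into (\ref{eq:abstract}) and using this identity, we arrive at (\ref{sharp}). If $V$ is real, then (\ref{sharp}) is (\ref{LTphase}) multiplied by $\pi-\theta$. This proves the optimality statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
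Let $A=2\mp J$ and $\gamma=p-\frac12$. The origin is not an interior point of $\Num(A)$, and the closure of $\Num(A)$ contains $[0,4]$. So $\Num(A)\subset\Pi_\beta$ for some $\beta$.

Let $D$ be the operator of multiplication by $v$. Both $|a_k-1|$ and $|c_k-1|$ are at most $(v_kv_{k+1})^{\frac12}$, and $|b_k|\leq v_k$. Hence $|\langle(J-J_0)u,u\rangle|\leq3\langle Du,u\rangle$, and therefore
$$\Re\langle Au,u\rangle-x\Im\langle Au,u\rangle\geq\big\langle\big(2\mp J_0-3(1+x^2)^{\frac12}D\big)u,u\big\rangle.$$
We apply (\ref{HS}) to the selfadjoint Jacobi operator $J_0\pm3(1+x^2)^{\frac12}D$. By (\ref{minmax}) it follows that (\ref{hyp}) holds with $K=C(p)\|v\|_{l^p}^p$. Thus (\ref{cor1}) gives (\ref{Jsector}).

If $\pm\Re\lambda\geq0$, then $\mu=2\mp\lambda$ satisfies
$$\dist(\mu,[0,\infty))=\dist(\lambda,[-2,2]),\qquad|\lambda^2-4|\geq2|\mu|.$$
So (\ref{cor2}) with $w(s)=s^\tau$ bounds the part of the sum in (\ref{Jall}) where $\pm\Re\lambda\geq0$. Adding the two parts completes the proof.
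\end{proof}

\begin{rem}
Other selfadjoint bounds can be inserted into Corollary \ref{cor} in the same way. We give two examples with $\gamma=0$.

(a) Let $d=1$ and $V\in L^1(\mr)$, and assume (\ref{N}). By Bargmann's bound (see \cite{FLW}), (\ref{hyp}) holds with $p=1$ and $K=1+\int|y||V(y)|\,dy$. So at most $CK\kappa_1(\theta)$ eigenvalues satisfy $|\arg\lambda|\geq\theta$.

(b) Let $A=-\Delta+b\cdot\nabla$ with Dirichlet conditions on an open subset of $\mr^d$, $d\geq3$, where $b$ is real, bounded and divergence free. Then $\Re\langle Au,u\rangle=\|\nabla u\|^2$, so $\Num(A)\subset\Pi_0$, and
$$\Re\langle Au,u\rangle-x\Im\langle Au,u\rangle\geq\tfrac12\big(\|\nabla u\|^2-x^2\|bu\|^2\big).$$
By the selfadjoint CLR inequality, (\ref{hyp}) holds with $p=d$ and $K=L_{0,d}\int|b|^d$. So at most $C(d)\theta^{-d}\int|b|^d$ discrete eigenvalues of $A$ satisfy $|\arg\lambda|\geq\theta$.
\end{rem}

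\section{Proof of Theorem \ref{thm2}}\label{final}

If $-1$ is not an interior point of $\mathcal C$, there is a non-zero real-linear functional which is non-negative on $\mathcal C$ and non-positive at $-1$. This means that $\mathcal C\subset\Pi_\beta$ for some $|\beta|\leq\frac\pi2$. Then (\ref{N}) holds for all $V$ with values in $\mathcal C$, and (i) follows from Theorem \ref{thm1}.

For (ii), we fix $0<\eps<\min(\frac\pi2,\pi-\theta)$ so small that $\mathcal C$ contains the sector
$$\Sigma_\eps=\{z:|\arg z|\geq\pi-\eps\}\cup\{0\}.$$
We first construct a potential whose resolvent is very singular at $\lambda=0$, and then add a weak potential far away. The first step uses a perturbation that is triangular with respect to a group of rotations, a device which appears in Christiansen \cite{Christiansen}. For the creation of eigenvalues by distant potentials, compare B\"ogli \cite{B17}.

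All potentials in this section are even, and all operators are restricted to odd functions. We write $a\cdot b=\sum_ka_kb_k$ for the bilinear product on $\mc^d$, and $G_z(x-y)$ for the kernel of $(-\Delta-z)^{-1}$. Let $B$ be the unit ball and $\Omega=\{y:1<|y|<2\}$. For $\rho\geq2$ let $S_\rho$ map odd functions in $L^2(\mr^d)$ to $L^2_{\rm odd}(\Omega)$ by
$$(S_\rho f)(y)=\rho^{\frac d2}f(\rho y).$$
It is unitary on the odd functions supported in $\rho\Omega$.

\begin{lemma}\label{lem:res}
There exist an even potential $V_1$, supported in $\overline B$, with values in $\Sigma_\eps$ and $|V_1|\leq C(d)$, a vector $e\in\mc^d\setminus\{0\}$ with $e\cdot e=0$, and a number $c_0\neq0$, with the following properties. The operator $H_1=-\Delta+V_1$ has no spectrum in the set of sufficiently small $\lambda$ with $\Re\lambda<0$, and as $\rho\to\infty$
$$F_\rho(z):=\rho^{-d-2}S_\rho(H_1-\rho^{-2}z)^{-1}S_\rho^*\longrightarrow F(z)$$
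in operator norm, locally uniformly in $\Re z<0$. Here
$$F(z)f=c_0z^{-d}\Big(\int_\Omega g_zf\,dy\Big)g_z,\qquad g_z=e\cdot\nabla G_z.$$
\end{lemma}

We postpone the proof of the lemma and first deduce (ii). Let $z_j=-j$ for $1\leq j\leq n$. For a bounded even function $W$ on $\Omega$, the operator $I+WF(z)$ is invertible if and only if
$$h(z):=1+c_0z^{-d}\int_\Omega Wg_z^2\,dy\neq0.$$
We take $W(y)=W_0(|y|)(\bar e\cdot y)^2-m_0$ with a constant $m_0$. Regarding $G_z$ as a function of $|y|$, we have $g_z(y)=(e\cdot y)G_z'(|y|)/|y|$. Since $e\cdot e=0$, the function $(e\cdot y)^2$ has mean zero on spheres. So $m_0$ does not contribute to $h$, and
$$\int_\Omega Wg_z^2\,dy=\Big(\int_{S^{d-1}}|e\cdot\omega|^4\,d\omega\Big)\int_1^2W_0(r)\,G_z'(r)^2\,r^{d+1}\,dr.$$
The functions $G_{z_j}'(r)^2$ are real analytic on $(0,\infty)$ and have different exponential rates of decay. They are therefore linearly independent on $[1,2]$, and we can choose a continuous $W_0$ such that $h(z_1)=\dots=h(z_n)=0$. We then choose $m_0>0$ so large that $W$ takes values in $\Sigma_\eps$.

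The function $h$ is holomorphic in $\Re z<0$ and tends to $1$ as $z\to-\infty$, so its zeros are isolated. Pick disjoint closed discs $D_j\subset\Sigma_\eps\setminus\{0\}$, centred at $z_j$, with $h\neq0$ on their boundaries. We claim that for all large $\rho$, each $D_j$ contains a point where $I+WF_\rho(z)$ is not invertible. Suppose that this fails for some $j$ along a sequence $\rho\to\infty$. By Lemma \ref{lem:res} the inverses are then uniformly bounded on $\partial D_j$, and by the maximum principle they are uniformly bounded at $z_j$. So the limit $I+WF(z_j)$ is invertible, which contradicts $h(z_j)=0$.

Now extend $W$ by zero and set
$$V=V_1+V_2,\qquad V_2(x)=\rho^{-d-2}W(x/\rho).$$
The operator $WF_\rho(z)$ is compact, and it is unitarily equivalent to $V_2(H_1-\rho^{-2}z)^{-1}$ acting on odd functions supported in $\rho\Omega$. If $I+WF_\rho(z)$ is not invertible, there is thus an $f\neq0$ with $f+V_2(H_1-\rho^{-2}z)^{-1}f=0$. Then $(H_1-\rho^{-2}z)^{-1}f$ is an eigenfunction of $-\Delta+V$ with eigenvalue $\rho^{-2}z$.

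For large $\rho$ we have therefore found $n$ distinct eigenvalues with $|\arg\lambda|\geq\pi-\eps>\theta$. The supports of $V_1$ and $V_2$ are disjoint, so $V$ takes values in $\Sigma_\eps\subset\mathcal C$. Finally,
$$\int|V_2|^{\frac d2}\,dx=\rho^{-\frac{d^2}2}\int|W|^{\frac d2}\,dy\longrightarrow0\qquad(\rho\to\infty),$$
while $\int|V_1|^{\frac d2}\,dx\leq C(d)$. This proves (ii).

\subsection{Proof of Lemma \ref{lem:res}}

\emph{Step 1: the free resolvent on the ball.} For $\Re\lambda\leq0$ let $K(\lambda)$ be the compact operator on $\mathcal H=L^2_{\rm odd}(B)$ with kernel $G_\lambda(x-y)$. For $f\in\mathcal H$ we have $|\hat f(\xi)|\leq C|\xi|\|f\|$, so $\int|\xi|^{-4}|\hat f|^2d\xi$ is the form of a bounded operator $K'$. It is positive for $f\neq0$. Since
$$\Big|\frac1{|\xi|^2-\lambda}-\frac1{|\xi|^2}-\frac\lambda{|\xi|^4}\Big|\leq\frac{|\lambda|}{|\xi|^4}\min\Big(1,\frac{|\lambda|}{|\xi|^2}\Big)$$
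and $d\geq3$, we obtain in operator norm
\begin{equation}\label{Kexp}
K(\lambda)=K(0)+\lambda K'+o(|\lambda|),\qquad\lambda\to0.
\end{equation}

On spherical harmonics of degree $l=1,3,5,\dots$, the operator $K(0)$ acts in $L^2((0,1),r^{d-1}dr)$ with the kernel
$$\frac1{2l+d-2}\,\frac{\min(r,r')^l}{\max(r,r')^{l+d-2}},$$
which is positive and strictly decreasing in $l$. By the Perron-Frobenius theorem, the largest eigenvalue $\nu>0$ of $K(0)$ therefore has the eigenspace $\{\psi(|x|)\,a\cdot x:a\in\mc^d\}$, for some $\psi>0$.

For small $\lambda$ let $P=P(\lambda)$ be the Riesz projection of $K(\lambda)$ for its spectrum near $\nu$. It commutes with rotations and maps this eigenspace bijectively onto its range. The range is thus irreducible under rotations, and by Schur's lemma $K(\lambda)-\nu$ acts on it as a scalar $\mu(\lambda)$. By (\ref{Kexp}) and first order perturbation theory,
\begin{equation}\label{mu}
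\mu(\lambda)=c_1\lambda+o(|\lambda|),\qquad c_1>0.
\end{equation}
Hence, for small $\lambda\neq0$,
\begin{equation}\label{PQ}
(K(\lambda)-\nu)^{-1}=\mu(\lambda)^{-1}P(\lambda)+Q(\lambda),
\end{equation}
where the reduced resolvent $Q=Q(\lambda)$ commutes with rotations. Both $P$ and $Q$ are norm continuous up to $\lambda=0$. We write $P_0,Q_0$ for their values there, and fix $q\geq1$ with $\|Q(\lambda)\|\leq q$ for small $\lambda$.

\medskip
\noindent\emph{Step 2: a triangular perturbation.} Choose an orthonormal basis $e_1,\dots,e_d$ of $\mc^d$ with $\bar e_k=e_{d+1-k}$. Put $\zeta_k(x)=e_k\cdot x$ and $m_k=k-\frac{d+1}2$. Since $m_{d+1-k}=-m_k$, there is a one-parameter group of real rotations $O_t$ with $\zeta_k(O_tx)=e^{im_kt}\zeta_k(x)$. The space $\mathcal H$ is the orthogonal sum of the subspaces
$$\mathcal H_m=\{f:f\circ O_t=e^{imt}f\text{ for all }t\},\qquad m\in\tfrac12\mz.$$
The operators $P$ and $Q$ leave each $\mathcal H_m$ invariant, and $P$ vanishes on $\mathcal H_m$ unless $m\in\{m_1,\dots,m_d\}$.

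Let
$$U(x)=\sum_{j=1}^{d-1}\zeta_{j+1}(x)\overline{\zeta_j(x)}.$$
This function is even, $|U|\leq1$ on $B$, and multiplication by $U$ maps $\mathcal H_m$ into $\mathcal H_{m+1}$. The spherical mean of $(a_1\cdot\omega)(a_2\cdot\omega)(a_3\cdot\omega)(a_4\cdot\omega)$ is a positive multiple of
$$(a_1\cdot a_2)(a_3\cdot a_4)+(a_1\cdot a_3)(a_2\cdot a_4)+(a_1\cdot a_4)(a_2\cdot a_3).$$
For $(a_1,a_2,a_3,a_4)=(e_{j+1},\bar e_j,e_k,\bar e_{k+1})$ this expression equals $\delta_{j,d-k}+\delta_{j,k}$. It follows that
\begin{equation}\label{shift}
P_0U(\psi\zeta_k)=c_2\,\psi\zeta_{k+1}\quad(1\leq k<d),\qquad c_2>0.
\end{equation}

We define $V_1=(\delta U-\nu)^{-1}$ on $B$ and $V_1=0$ elsewhere. Here $\delta>0$ is so small that $\delta q\leq\frac12$, $|V_1|\leq\frac2\nu$ and $V_1$ takes values in $\Sigma_\eps$. Consider the Neumann series
\begin{equation}\label{T}
T(\lambda):=(K(\lambda)-\nu+\delta U)^{-1}=\sum_{j=0}^\infty(-\delta)^j\big((\mu^{-1}P+Q)U\big)^j(\mu^{-1}P+Q),
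\end{equation}
and expand each term into products of factors $P$ and $Q$, separated by factors $U$. Each $U$ raises $m$ by one, and $P$ is non-zero for only $d$ consecutive values of $m$. So a non-zero product contains at most $d$ factors $P$, and if it contains exactly $d$, then no $Q$ stands between them.

The $j$-th term of (\ref{T}) thus consists of at most $(j+2)^d$ non-zero products, each of norm at most $C|\mu|^{-d}2^{-j}$. The series therefore converges absolutely for small $\lambda\neq0$, and it does represent the inverse. The products with fewer than $d$ factors $P$ contribute $O(|\mu|^{1-d})$ in total. Consequently, as $\lambda\to0$,
\begin{equation}\label{L}
\mu(\lambda)^dT(\lambda)\longrightarrow L:=(-\delta)^{d-1}(I+\delta Q_0U)^{-1}(P_0UP_0)^{d-1}(I+\delta UQ_0)^{-1}.
\end{equation}

Define $\Lambda:\mathcal H\to\mc^d$ by $\Lambda f=\int_Bxf(x)\,dx$. Its transpose is
$$(\Lambda^ta)(x)=a\cdot x=\sum_k(a\cdot\bar e_k)\zeta_k(x).$$
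To compute $\Lambda L\Lambda^t$, we expand the two inverses in (\ref{L}) into Neumann series. The operator $(P_0UP_0)^{d-1}$ vanishes on $\mathcal H_m$ for $m\neq m_1$, and its range lies in $\mathcal H_{m_d}$. The range of $\Lambda^t$ involves only $m\geq m_1$, and $\Lambda$ vanishes on $\mathcal H_m$ for $m>m_d$. So only the leading term $I$ of each series contributes.

Now $P_0\zeta_1$ is a positive multiple of $\psi\zeta_1$, and $\Lambda(\psi\zeta_d)$ is a positive multiple of $e_d$. Together with (\ref{shift}) this gives
\begin{equation}\label{dipole}
\Lambda L\Lambda^ta=c_3\,(e\cdot a)\,e,\qquad c_3\neq0,
\end{equation}
where $e=e_d=\bar e_1$. Note that $e\cdot e=\langle e_d,e_1\rangle=0$.

\medskip
\noindent\emph{Step 3: rescaling.} On $B$ we have $T(\lambda)=(V_1^{-1}+K(\lambda))^{-1}$. So every small $\lambda$ with $\Re\lambda<0$ lies in the resolvent set of $H_1$, and
\begin{equation}\label{resid}
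(H_1-\lambda)^{-1}=(-\Delta-\lambda)^{-1}-(-\Delta-\lambda)^{-1}\chi_B\,T(\lambda)\,\chi_B(-\Delta-\lambda)^{-1}.
\end{equation}
Let $\lambda=\rho^{-2}z$, with $z$ in a compact subset of $\{\Re z<0\}$. Then $G_\lambda(x)=\rho^{2-d}G_z(x/\rho)$. For $f\in\mathcal H$ we have $\int f=0$, so Taylor's formula gives, uniformly in $y\in\Omega$,
\begin{align*}
\big(S_\rho(-\Delta-\lambda)^{-1}f\big)(y)&=\rho^{2-\frac d2}\int_BG_z(y-x/\rho)f(x)\,dx\\
&=-\rho^{1-\frac d2}\big(\nabla G_z(y)\cdot\Lambda f+O(\rho^{-1})\|f\|\big).
\end{align*}
Let $\Gamma_z:\mc^d\to L^2_{\rm odd}(\Omega)$ be given by $\Gamma_za=a\cdot\nabla G_z$. We have shown that
$$S_\rho(-\Delta-\lambda)^{-1}\chi_B=-\rho^{1-\frac d2}\big(\Gamma_z\Lambda+O(\rho^{-1})\big).$$
The transposed formula holds for $\chi_B(-\Delta-\lambda)^{-1}S_\rho^*$. Also, $S_\rho(-\Delta-\lambda)^{-1}S_\rho^*=O(\rho^2)$. Inserting these into (\ref{resid}), we find
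$$F_\rho(z)=O(\rho^{-d})-\big(\Gamma_z\Lambda+O(\rho^{-1})\big)\,\rho^{-2d}\,T(\rho^{-2}z)\,\big(\Lambda^t\Gamma_z^t+O(\rho^{-1})\big).$$
By (\ref{mu}) and (\ref{L}), $\rho^{-2d}T(\rho^{-2}z)$ converges to $(c_1z)^{-d}L$, uniformly in $z$. In view of (\ref{dipole}), $F_\rho(z)$ converges to $F(z)$ with $c_0=-c_3c_1^{-d}$. This proves Lemma \ref{lem:res}, and with it Theorem \ref{thm2}. \qed

\end{document}
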